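\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\alg}[1]{\textsc{Alg}_{\mathrm{#1}}}

\title{Tight Bounds for Incremental--Decremental\\ Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of converting a ground set, one element at a time, from
one use to another. The value of a stage is the value of the converted elements
plus the value of the remaining ones, and an order is competitive if every stage
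is close to the best stage of the same size. For monotone submodular objectives,
the best-possible competitive ratio was known to lie in $[2,2.582]$. We show that
it equals $2$ and, more generally, that it equals $2/(2-c)$ for objectives of
curvature~$c$. The bound is attained by an order whose vector of marginal values
has maximum Euclidean norm. We also give a polynomial-time algorithm with ratio
$(1+c)/\gamma$ for objectives of generic submodularity ratio $\gamma$, which is
optimal on the class of all monotone submodular objectives. Finally, we improve
the upper bound for gross substitutes from $2$ to $4/3$, and we prove an upper
bound of $3$ for fractionally subadditive objectives.
\end{abstract}

\section{Introduction}

Replacing the technology of a mobile network or a gas grid takes years, and the
infrastructure has to stay in service throughout. During this time, the converted
and the unconverted components form two separate systems. This paper asks in which
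order to convert the components so that the two systems together perform well at
every intermediate stage.

We use the model of \emph{incremental--decremental maximization} due to Disser,
Klimm, Lutz, and Strubberg~\cite{DKLS}. An instance consists of a ground set $E$
of $n$ elements and two functions $h,g\colon 2^E\to\R_{\ge0}$, which give the value
of a set under the new and the old technology, respectively. Once the set $S$ has
been converted, the total value is
\[
f(S):=h(S)+g(E\setminus S).
\]
Let $f^*(k):=\max\{f(S)\mid S\subseteq E,\ |S|=k\}$. A \emph{solution} is an
ordering $\pi=(e_1,\dots,e_n)$ of $E$. We write $S_k:=\{e_1,\dots,e_k\}$ for its
prefixes and call $\pi$ \emph{$\rho$-competitive} if
\[
f^*(k)\le\rho\,f(S_k)\qquad\text{for all }k\in\{0,\dots,n\}.
\]
The case $g\equiv0$ is known as incremental maximization. In general, $f$ is not
monotone, so the results for that case do not apply.

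To see the additional difficulty, suppose that one large facility $x$ can serve
all customers, and that many small facilities can do so jointly. If a single
facility is converted, it should be $x$, since then both technologies are available
to everyone. For the same reason, if a single facility is left unconverted, it should
be $x$. As $x$ cannot be both first and last, every solution loses almost half of the
optimum value at some stage. We will show that this is the worst that can happen
for submodular objectives.

We abbreviate $S+e:=S\cup\{e\}$, $S-e:=S\setminus\{e\}$, and
$u(e\mid S):=u(S+e)-u(S)$ for a set function~$u$. For $a\in\R^E$, we let
$a(S):=\sum_{e\in S}a_e$. Following~\cite{DKLS}, we classify objectives by how much
their marginal values can change.

\begin{assumption}\label{ass}
There are $c\in[0,1]$ and $\gamma\in(0,1]$ such that each $u\in\{h,g\}$ satisfies
$u(\emptyset)=0$ and, for all $e\in E$ and $S\subseteq T\subseteq E-e$,
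\begin{align}
u(e\mid S)&\ge0,\tag{MO}\label{MO}\\
u(e\mid T)&\ge(1-c)\,u(e\mid S),\tag{CU}\label{CU}\\
u(e\mid S)&\ge\gamma\,u(e\mid T).\tag{SR}\label{SR}
\end{align}
\end{assumption}

In words, $u$ is \emph{monotone}, has \emph{curvature} at most $c$, and has
\emph{generic submodularity ratio} at least $\gamma$. Condition \eqref{CU} is void
for $c=1$, and \eqref{SR} with $\gamma=1$ is \emph{submodularity}. The normalization
$u(\emptyset)=0$ is harmless, because adding a non-negative constant to $f$ cannot
increase a competitive ratio. We will consider the following classes in particular.

\begin{example}[Coverage]
If every element covers a set of customers under each technology, and $h$ and $g$
count the covered customers, then both functions are monotone and submodular.
\end{example}

\begin{example}[Gross substitutes]
A function $u$ is a \emph{gross substitutes} function if, for all $S,T\subseteq E$
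and $e\in S\setminus T$, the sum $u(S)+u(T)$ is at most $u(S-e)+u(T+e)$ or at most
$u(S-e+e')+u(T+e-e')$ for some $e'\in T\setminus S$ (see~\cite{FY}). These functions
are submodular and include weighted rank functions of matroids.
\end{example}

\begin{example}[Fractionally subadditive objectives]
A monotone function $u$ is \emph{fractionally subadditive} if every set $T$ has
\emph{supporting prices}, i.e., a vector $r\in\R^T_{\ge0}$ with $r(T)=u(T)$ and
$r(S)\le u(S)$ for all $S\subseteq T$ (see~\cite{Feige}). This class contains the
monotone submodular functions as well as the maximum weight of a matching in a set
of edges. Its members need not satisfy \eqref{SR} for any $\gamma>0$.
\end{example}

\subsection{Our results}

Disser et al.~\cite{DKLS} showed that the best-possible competitive ratio for
submodular objectives of curvature $c$ lies between $2/(2-c)$ and
$1+c\,\mathrm e^c/(\mathrm e^c-1)$. Our main result closes this gap for every~$c$.

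\begin{theorem}\label{thm:main}
For monotone submodular objectives of curvature at most $c\in[0,1]$, the
best-possible competitive ratio is exactly $2/(2-c)$. In particular, it is exactly
$2$ for monotone submodular objectives.
\end{theorem}

The upper bound follows from an inequality that holds for all submodular functions,
monotone or not. If the marginal vector $a$ of an ordering is sorted and has maximum
Euclidean norm, then each prefix is optimal for $f+a$ among all sets of its size.
We do not know how to find such an ordering efficiently. The ratio $2$, however, can
be attained in polynomial time.

\begin{theorem}\label{thm:poly}
Under Assumption~\ref{ass}, a $(1+c)/\gamma$-competitive solution can be computed in
polynomial time with $O(n^2)$ evaluations of $h$ and $g$. No ratio below
$(1+\gamma)/(2\gamma)$ is possible, even for $c=0$.
\end{theorem}

The deterministic and the randomized upper bound of~\cite{DKLS} both exceed
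$2/\gamma$, so Theorem~\ref{thm:poly} improves on both for all parameters. For the
remaining two classes, we obtain the following.

\begin{theorem}\label{thm:classes}
For monotone gross substitutes objectives, a $4/3$-competitive solution can be
computed in polynomial time. For monotone fractionally subadditive objectives, a
$3$-competitive solution exists.
\end{theorem}

Table~\ref{tab} compares our bounds with the previous ones. We do not determine the
exact ratio in its last three rows. We also leave open whether $2/(2-c)$ can be
attained in polynomial time for $0<c<1$.

Section~\ref{sec:ub} proves the upper bound of Theorem~\ref{thm:main}, and
Section~\ref{sec:lb} contains the lower bounds. Section~\ref{sec:poly} presents the
algorithm of Theorem~\ref{thm:poly}. The two parts of Theorem~\ref{thm:classes} are
shown in Sections~\ref{sec:gs} and~\ref{sec:xos}.

\subsection{Related Work}

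The closest work is that of Disser et al.~\cite{DKLS}. Their deterministic upper
bounds come from a double-greedy algorithm that fills the ordering from both ends.
They also analyzed a randomized algorithm with ratio
$2c\,\mathrm e^{c\gamma}/(\mathrm e^{c\gamma}-1)$. The lower bound in
Theorem~\ref{thm:main} is theirs.

\begin{table}
\centering
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{\textbf{Disser et al.~\cite{DKLS}}}
&\multicolumn{2}{c}{\textbf{this paper}}\\
\textbf{objectives}&lower&upper&lower&upper\\
\midrule
submodular&$2$&$1+\frac{\mathrm e}{\mathrm e-1}$&&$2$\\[4pt]
submodular, curvature $c$&$\frac2{2-c}$&$1+\frac{c\,\mathrm e^c}{\mathrm e^c-1}$&&$\frac2{2-c}$\\[4pt]
ratio $\gamma$, curvature $c$&$\frac23+\frac1{3\gamma}$
&$\frac1\gamma\bigl(1+\frac{c\,\mathrm e^c}{\mathrm e^c-1}\bigr)$
&$\frac12+\frac1{2\gamma}$&$\frac{1+c}\gamma$\\[4pt]
gross substitutes&$\frac54$&$2$&&$\frac43$\\[4pt]
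fractionally subadditive&&&&$3$\\
\bottomrule
\end{tabular}
\caption{Bounds on the deterministic competitive ratio for monotone $h$ and $g$.}
\label{tab}
\end{table}

For $g\equiv0$ and submodular $h$, the greedy algorithm is
$\mathrm e/(\mathrm e-1)$-competitive~\cite{NWF}, and Conforti and
Cornu\'ejols~\cite{CC} refined this bound in terms of the curvature. Bienkowski et
al.~\cite{BBBCDL} recently showed that the best-possible ratio in this setting lies
in $[1.25,1.373]$. Bernstein et al.~\cite{BDGH} introduced scaling algorithms for
the larger class of accountable objectives, see also~\cite{DKSW}, and Disser and
Weckbecker~\cite{DW} treated subadditive objectives. For fractionally subadditive
objectives under a growing knapsack constraint, Disser, Klimm, Lutz, and
Weckbecker~\cite{DKLW} selected optimum solutions by value thresholds and ordered
their elements by supporting prices. We use both of these techniques in
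Section~\ref{sec:xos}. Goemans and Unda~\cite{GU} maximized the average value over
all stages by moving towards a global optimum. Our algorithm for gross substitutes
similarly passes through one optimum solution.

Maximizing a sum of squares in order to be good for all cardinalities goes back to
Hassin and Rubinstein~\cite{HR}. They showed that the $k$ heaviest edges of a
matching of maximum squared weight are within a factor of $\sqrt2$ of the best
matching with $k$ edges. Fujita et al.~\cite{FKM} extended this result to matroid
intersection. Our algorithm applies the idea to marginal values, which depend on
the ordering. By a theorem of Edmonds~\cite{Edmonds}, the marginal vectors of a
submodular function are the vertices of its base polytope. The point of
\emph{minimum} norm in this polytope is a classical object~\cite{Fujishige}, whereas
we need a point of maximum norm.

\section{Upper bound}\label{sec:ub}

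If $h$ and $g$ are submodular, then so is $f$. Up to and including
Lemma~\ref{lem:key}, we use no other property of $f$. For an ordering $\pi$, let
$P^\pi(e)$ be the set of elements that precede $e$, and define the \emph{marginal
vector} $a^\pi\in\R^E$ by
\[
a^\pi_e:=f\bigl(e\mid P^\pi(e)\bigr).
\]
Every prefix $S$ of $\pi$ satisfies $f(S)=f(\emptyset)+a^\pi(S)$. In particular,
$a^\pi(E)$ does not depend on $\pi$.

Algorithm $\alg{norm}$ considers the orderings that maximize
$\|a^\pi\|^2=\sum_{e\in E}(a^\pi_e)^2$ and returns one along which $a^\pi$ is
non-increasing. We first check that this is possible.

\begin{lemma}
Some ordering $\pi$ that maximizes $\|a^\pi\|$ satisfies
$a^\pi_{e_1}\ge\dots\ge a^\pi_{e_n}$.
\end{lemma}

\begin{proof}
Take any maximizer, let $a$ be its marginal vector, and suppose that $e$ directly
precedes~$e'$ and $a_e<a_{e'}$. Swapping $e$ and $e'$ changes only their two entries.
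They become $a_e-\delta$ and $a_{e'}+\delta$, where $\delta\ge0$ by submodularity.
The squared norm grows by $2\delta(a_{e'}-a_e)+2\delta^2$, so $\delta=0$. Hence, the
swap preserves $a$, and finitely many such swaps sort the ordering.
\end{proof}

The next lemma is the core of our analysis. Its proof compares the solution with the
ordering that moves a maximizer of a suitable auxiliary function to the front.

\begin{lemma}\label{lem:key}
Let $f\colon2^E\to\R$ be submodular, let $\pi$ be the solution of $\alg{norm}$, and
let $a:=a^\pi$. Then, for every $k$ and every $S\subseteq E$ with $|S|=k$,
\[
2f(S_k)\ge f(S)+f(\emptyset)+a(S).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and $\lambda:=a_{e_k}$, and let $O$ maximize
\[
\Psi(T):=f(T)+a(T)-2\lambda|T|
\]
over all $T\subseteq E$, of any cardinality. Let $\sigma$ be the ordering that lists
first $O$ and then $E\setminus O$, each in the order of $\pi$, and let $y:=a^\sigma$.

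For $e\in O$, the set $P^\sigma(e)$ is contained in both $P^\pi(e)$ and $O-e$.
Submodularity and $\Psi(O)\ge\Psi(O-e)$ yield
\[
y_e\ge a_e\qquad\text{and}\qquad y_e\ge f(e\mid O-e)\ge2\lambda-a_e.
\]
For $e\notin O$, the set $P^\sigma(e)$ contains both $P^\pi(e)$ and $O$.
Submodularity and $\Psi(O)\ge\Psi(O+e)$ yield
\[
y_e\le a_e\qquad\text{and}\qquad y_e\le f(e\mid O)\le2\lambda-a_e.
\]
In both cases, $(y_e-a_e)(y_e+a_e-2\lambda)\ge0$. On the other hand, $y(E)=a(E)$ and
the choice of $\pi$ imply
\[
\sum_{e\in E}(y_e-a_e)(y_e+a_e-2\lambda)=\|y\|^2-\|a\|^2\le0.
\]
Thus, every summand vanishes, and $y_e+a_e-2\lambda\in\{0,\,2(a_e-\lambda)\}$ for
all $e\in E$. Since $O$ is a prefix of~$\sigma$, we obtain
\begin{align*}
\Psi(S)\le\Psi(O)&=f(\emptyset)+\sum_{e\in O}(y_e+a_e-2\lambda)\\
&\le f(\emptyset)+2\sum_{e\in E}\max\{a_e-\lambda,0\}
=f(\emptyset)+2a(S_k)-2\lambda k,
\end{align*}
where the last equation uses that $a$ is non-increasing along $\pi$. The claim
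follows from $|S|=k$ and $a(S_k)=f(S_k)-f(\emptyset)$.
\end{proof}

It remains to bound $f(\emptyset)+a(S)$, and this is where the curvature enters.

\begin{theorem}\label{thm:norm}
For monotone submodular objectives of curvature at most $c$, the solution of
$\alg{norm}$ is $2/(2-c)$-competitive.
\end{theorem}

\begin{proof}
For $e\in E$, let $Q(e)$ be the set of elements that follow $e$ in $\pi$, and let
$q_e:=h(e\mid P^\pi(e))$ and $p_e:=g(e\mid Q(e))$. Then $a=q-p$ and
$f(\emptyset)=g(E)=p(E)$. For $S\subseteq E$, condition \eqref{CU} gives
\[
q(S)\ge(1-c)\sum_{e\in S}h\bigl(e\mid P^\pi(e)\cap S\bigr)=(1-c)\,h(S),
\]
and, in the same way, $p(E\setminus S)\ge(1-c)\,g(E\setminus S)$. Hence,
\[
f(\emptyset)+a(S)=q(S)+p(E\setminus S)\ge(1-c)f(S).
\]
If $|S|=k$, Lemma~\ref{lem:key} now yields $2f(S_k)\ge(2-c)f(S)$.
\end{proof}

\section{Lower bound}\label{sec:lb}

The following bound is due to Disser et al.~\cite{DKLS}. Together with
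Theorem~\ref{thm:norm}, it proves Theorem~\ref{thm:main}. We include a short proof
based on the example from the introduction.

\begin{proposition}[\cite{DKLS}]
For monotone submodular objectives of curvature at most $c$, no competitive ratio
below $2/(2-c)$ is possible.
\end{proposition}

\begin{proof}
Let $E$ consist of an element $x$ of weight $w_x=1$ and $m$ elements of weight $1/m$,
and let
\[
h(S)=g(S)=(1-c)\,w(S)+c\min\{1,w(S)\}.
\]
This function is submodular, and all marginal values of an element $e$ lie in
$[(1-c)w_e,w_e]$. We have $f(\{x\})=f(E-x)=2$ and $f(\{e\})=f(E-e)=2-c+c/m$ for
$e\ne x$. In every ordering, the first or the last element differs from $x$. Thus,
the ratio is at least $2/(2-c+c/m)$ for $k=1$ or for $k=n-1$, and the claim follows
as $m\to\infty$.
\end{proof}

Next, we show the lower bound of Theorem~\ref{thm:poly}.

\begin{proposition}
Under Assumption~\ref{ass} with $c=0$, no competitive ratio below
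$(1+\gamma)/(2\gamma)$ is possible.
\end{proposition}

\begin{proof}
Let $E=\{x,y,z\}$, and let $h(S)=g(S)$ be $0$, $1$, or $1+1/\gamma$ if
$|S\cap\{x,y\}|$ is $0$, $1$, or $2$, respectively. This function satisfies
Assumption~\ref{ass} with $c=0$. We have $f(\{z\})=f(\{x,y\})=1+1/\gamma$, while
every set that contains exactly one of $x$ and $y$ has value $2$. In every ordering,
$S_1$ or $S_2$ is such a set.
\end{proof}

\section{A polynomial-time algorithm}\label{sec:poly}

From now on, we write $H:=h(E)$ and $G:=g(E)$. Exchanging $h$ and $g$ and reversing
the ordering preserves the competitive ratio, so we assume in the rest of the paper
that
\begin{equation}\label{eq:GH}
G\le H.
\end{equation}
To compare a prefix $X=S_k$ with a set $O$ of size $k$, we use the partition
\begin{equation}\label{eq:partition}
I:=X\cap O,\qquad A:=X\setminus O,\qquad B:=O\setminus X,\qquad
R:=E\setminus(X\cup O).
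\end{equation}
Note that $|A|=|B|$, $E\setminus X=B\cup R$, and $E\setminus O=A\cup R$.

In this section, $h$ and $g$ satisfy Assumption~\ref{ass}. The idea is to replace
$g$ by fixed prices and to run a greedy algorithm against these prices. Take an
arbitrary ordering $\sigma$ and let $p_e:=\gamma\,g(e\mid P^\sigma(e))$. Then
$p\ge0$ and $p(E)=\gamma G$.

\begin{lemma}\label{lem:prices}
Every $T\subseteq E$ satisfies $p(T)\le g(T)$ and
$\gamma\,g(T)\le p(T)+c\,p(E\setminus T)$.
\end{lemma}

\begin{proof}
By \eqref{SR}, we have $p(T)\le\sum_{e\in T}g(e\mid P^\sigma(e)\cap T)=g(T)$. By
\eqref{CU},
\[
\gamma\,(G-g(T))=\gamma\sum_{e\notin T}g\bigl(e\mid T\cup P^\sigma(e)\bigr)
\ge(1-c)\,p(E\setminus T),
\]
and the second claim follows from $\gamma G=p(E)$.
\end{proof}

In step $t=1,\dots,n$, algorithm $\alg{price}$ appends an element
$e_t\notin S_{t-1}$ that maximizes $m_t(e)-p_e$, where
\[
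m_t(e):=\min_{0\le s<t}h(e\mid S_s).
\]
This takes $O(n^2)$ evaluations in total. Let $z_{e_t}:=h(e_t\mid S_{t-1})$,
$q_{e_t}:=m_t(e_t)$, and $b:=q-p$. By \eqref{SR}, we have $\gamma z\le q\le z$.
Since $m_t(e)$ is non-increasing in $t$, we have $b_{e_1}\ge\dots\ge b_{e_n}$. The
quantity
\[
F_k:=q(S_k)+p(E\setminus S_k)=p(E)+b(S_k)
\]
satisfies $F_k\le f(S_k)$ by Lemma~\ref{lem:prices}, and
\begin{equation}\label{eq:Fn}
F_n=q(E)\ge\gamma H\overset{\eqref{eq:GH}}{\ge}\gamma G=p(E).
\end{equation}

\begin{theorem}
The solution of $\alg{price}$ is $(1+c)/\gamma$-competitive.
\end{theorem}

\begin{proof}
Let $k\ge1$, $X=S_k$, $|O|=k$, and $\lambda:=b_{e_k}$. We show that
$\gamma f(O)\le(1+c)F_k$. Adding the elements of $A$ to $O$ in the order of the
solution and using \eqref{CU} gives
\[
h(X\cup O)\ge h(O)+(1-c)\,z(A).
\]
Adding the elements of $B$ to $X$ and using \eqref{SR} and the choice of $e_k$ gives
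\[
\gamma\,h(X\cup O)\le\gamma\,z(X)+\sum_{e\in B}m_k(e)
\le\gamma\,z(X)+p(B)+\lambda|B|.
\]
With $\gamma z\le q$ and $|A|=|B|$, these two inequalities imply
\[
\gamma\,h(O)\le q(I)+c\,q(A)+p(B)+\lambda|A|.
\]
By Lemma~\ref{lem:prices}, we have
$\gamma\,g(E\setminus O)\le p(A)+p(R)+c\,p(I)+c\,p(B)$. Adding the last two bounds
yields
\begin{equation}\label{eq:price}
\gamma f(O)\le F_k-\sum_{e\in A}(b_e-\lambda)+c\,\bigl(q(A)+p(I)+p(B)\bigr),
\end{equation}
where $b_e\ge\lambda$ for all $e\in X$.

\paragraph{Case 1: $\lambda\ge0$.} Then $p(I)\le q(I)$, so $q(A)+p(I)+p(B)\le F_k$,
and \eqref{eq:price} gives the claim.

\paragraph{Case 2: $\lambda<0$.} For $e\in A$, we have
$b_e-\lambda\ge\max\{b_e,0\}\ge c\,b_e$ and thus $c\,q_e-(b_e-\lambda)\le c\,p_e$.
Hence, \eqref{eq:price} gives $\gamma f(O)\le F_k+c\,p(E)$. All elements after $e_k$
have $b_e<0$, so $F_k\ge F_n\ge p(E)$ by \eqref{eq:Fn}, and the claim follows.
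\end{proof}

This completes the proof of Theorem~\ref{thm:poly}.

\section{Gross substitutes}\label{sec:gs}

In this section, $h$ and $g$ are monotone gross substitutes functions, and
$\bar g(S):=g(E\setminus S)$. The gross substitutes property is preserved under
adding a modular function, under restriction to a subset of $E$, and under
complementation, so $\bar g$ has it as well. We need three known facts about gross
substitutes functions $u,u'$, which are also called M$^\natural$-concave.

\begin{itemize}
\item[(G1)] For all $S,T\subseteq E$, there is $J\subseteq T\setminus S$ with
$|J|\le|S\setminus T|$ and
$u(S)+u(T)\le u((S\cap T)\cup J)+u((S\cup T)\setminus J)$; see~\cite{Murota18}.
\item[(G2)] If $|S|<|T|$, there is $e\in T\setminus S$ with
$u(S)+u(T)\le u(S+e)+u(T-e)$; see~\cite[Theorem~4.2]{MS}. Consequently, if $S$
maximizes $u$ among the sets of its size and $e\notin S$ maximizes $u(e\mid S)$,
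then $S+e$ maximizes $u$ among the sets of its size.
\item[(G3)] If $Z$ maximizes $u+u'$, there is $r\in\R^E$ such that $Z$ maximizes
both $u-r$ and $u'+r$; see~\cite[Theorem~8.17]{Murota03}.
\end{itemize}

Algorithm $\alg{anchor}$ computes
\[
\lambda:=\max\Bigl\{0,\ \max_{k\ge1}\frac{f^*(k)-2G}{k}\Bigr\}
\]
and a set $Z$ that maximizes $f(S)-\lambda|S|$. It first adds the elements of $Z$
and then those of $E\setminus Z$. Within each part, it always takes an element of
largest marginal value with respect to $f$. An optimum set of each cardinality, and
hence $\lambda$ and $Z$, can be found in polynomial time by valuated matroid
intersection~\cite{Murota96}. By the choice of $\lambda$,
\begin{equation}\label{eq:Lambda}
\Lambda:=f(Z)-\lambda|Z|\le2G,\qquad\text{with equality if }\lambda>0.
\end{equation}
By (G3), there is $r\in\R^E$ such that $Z$ maximizes both
\[
u_1(S):=h(S)-r(S)-\lambda|S|\qquad\text{and}\qquad u_2(S):=\bar g(S)-G+r(S).
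\]
Note that $u_1(\emptyset)=u_2(\emptyset)=0$ and
$u_1(S)+u_2(S)=f(S)-G-\lambda|S|$.

Fix $X=S_k$ and a set $O$ of size $k$, and let $L:=f(O)-f(X)$. Our goal is to show
that $3L\le f(X)$. We begin with the prefixes inside $Z$.

\begin{lemma}\label{lem:before}
If $k\le|Z|$, then $3L\le f(X)$.
\end{lemma}

\begin{proof}
Since $u_1$ and $u_2$ are submodular and maximized by $Z$, they are monotone on the
subsets of $Z$. Applying (G1) to $u_1$, $O$, and $Z$ gives a set $O'\subseteq Z$
with $|O'|\le k$ and $u_1(O')\ge u_1(O)$. By monotonicity, we may assume $|O'|=k$.

Let $s_{e_t}:=u_2(e_t\mid S_{t-1})\ge0$ for $t\le|Z|$. For $e\in Z\setminus S_{t-1}$,
submodularity and the greedy choice give
\[
u_1(e\mid S_{t-1})+s_e\le(u_1+u_2)(e\mid S_{t-1})\le u_1(e_t\mid S_{t-1})+s_{e_t}.
\]
By (G2), $X$ maximizes $u_1+s$ among the subsets of $Z$ of size $k$. Hence,
\[
u_1(X)+u_2(X)=u_1(X)+s(X)\ge u_1(O')+s(O')\ge u_1(O).
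\]
The same argument with $u_1$ and $u_2$ exchanged shows $u_1(X)+u_2(X)\ge u_2(O)$.
Adding both bounds yields
\[
L\le f(X)-G-\lambda k.
\]
By \eqref{eq:Lambda}, we also have $f(X)+L-\lambda k\le2G$. Together, this gives
$2L\le G$, and thus $f(X)\ge G+L\ge3L$.
\end{proof}

For the later prefixes, we extend $r$ to two price vectors for which $X$ is optimal.

\begin{lemma}\label{lem:after}
If $k>|Z|$, then $L\le G$ and $2L\le f(X)-\Lambda+G$.
\end{lemma}

\begin{proof}
For $e\in Z$, let $p_e:=r_e$ and $q_e:=r_e+\lambda$. For $e\notin Z$, let
$Y_e\supseteq Z$ be the set of elements of $X$ that precede $e$, and let
$p_e:=-\bar g(e\mid Y_e)$ and $q_e:=h(e\mid Y_e)$. Since $Z$ maximizes $u_1$ and
$u_2$, we have $r_e\ge g(e\mid E\setminus Z)\ge0$ for $e\in Z$, and
\[
p_e\ge-\bar g(e\mid Z)\ge r_e,\qquad q_e\le h(e\mid Z)\le r_e+\lambda
\qquad\text{for }e\notin Z.
\]
In particular, $p,q\ge0$, and $Z$ maximizes both $h-p$ and $\bar g+q$ among the sets
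of size $|Z|$. For $|Z|<t\le k$ and $e\notin S_{t-1}$, we have
$S_{t-1}\subseteq Y_e$. Hence, both $h(e\mid S_{t-1})-p_e$ and
$\bar g(e\mid S_{t-1})+q_e$ are at most $f(e\mid S_{t-1})$, with equality for
$e=e_t$. By (G2),
\begin{equation}\label{eq:opt}
X\text{ maximizes both $h-p$ and $\bar g+q$ among the sets of size $k$.}
\end{equation}

With the notation \eqref{eq:partition}, we have
$L=h(O)-h(X)+g(A\cup R)-g(B\cup R)$. By \eqref{eq:opt}, we have
$h(O)-h(X)\le p(B)-p(A)$, and submodularity gives $p(B)\le g(B\cup R)$. Thus,
\begin{equation}\label{eq:L1}
L\le g(A\cup R)-p(A)\le G.
\end{equation}
Similarly, \eqref{eq:opt} gives $g(A\cup R)-g(B\cup R)\le q(A)-q(B)$, and we have
$h(O)-h(X)\le h(X\cup B)-h(X)\le q(B)$. Thus,
\begin{equation}\label{eq:L2}
L\le q(A).
\end{equation}

Let $A':=A\setminus Z$, $I':=I\setminus Z$, and $W:=I'\cup B\cup R$, so that
$E\setminus Z$ is the disjoint union of $A'$ and~$W$. For $e\in A'$, the price $p_e$
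is the marginal value of $e$ under $g$ with respect to the elements that follow it.
These belong to $W$ or are later elements of $A'$, so submodularity gives
$p(A')\ge g(E\setminus Z)-g(W)$. Adding \eqref{eq:L1} and \eqref{eq:L2} and using
$q_e-p_e=\lambda$ on $Z$, we obtain
\begin{equation}\label{eq:L3}
2L\le\lambda|Z|+q(A')+g(A\cup R)+g(W)-g(E\setminus Z).
\end{equation}
By (G1) for $g$, $A\cup R$, and $W$, and by monotonicity, there is
$J\subseteq I'\cup B$ with $|J|=|B|$ and $g(A\cup R)+g(W)\le g(R\cup J)+G$. The
complement of $R\cup J$ has size $k$, so \eqref{eq:opt} yields
\[
g(R\cup J)\le g(B\cup R)+q(J)-q(B)\le g(E\setminus X)+q(I').
\]
Inserting these bounds and $q(A')+q(I')=h(X)-h(Z)$ into \eqref{eq:L3} gives
$2L\le\lambda|Z|+f(X)-f(Z)+G$, as claimed.
\end{proof}

\begin{theorem}
For monotone gross substitutes objectives, the solution of $\alg{anchor}$ is
$4/3$-competitive.
\end{theorem}

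\begin{proof}
By Lemmas~\ref{lem:before} and~\ref{lem:after}, it suffices to show
$L\le\Lambda-G$ for $k>|Z|$. If $\lambda>0$, this follows from $\Lambda=2G$ and
$L\le G$. If $\lambda=0$, then $Z$ maximizes $f$, so all marginal values with respect
to supersets of $Z$ are non-positive. Hence, $f(X)\ge f(E)=H\ge G$, and
$L\le\Lambda-f(X)\le\Lambda-G$.
\end{proof}

\section{Fractionally subadditive objectives}\label{sec:xos}

Finally, let $h$ and $g$ be monotone and fractionally subadditive. By \eqref{eq:GH},
we may assume $H>0$. Let $h^*(k):=\max\{h(S)\mid|S|=k\}$, so that
$f^*(k)\le h^*(k)+G$. Keeping only the elements with the highest supporting prices
in an optimum set shows that $h^*(k)/k$ is non-increasing.

As in~\cite{DKLW}, we assemble optimum sets of geometrically increasing value, each
in the order of its supporting prices. The new ingredient is a first phase that
protects the value of $g$ until $h$ is large enough to replace it.

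Let $v_0:=G$. For $i=1,2,\dots$, as long as $H\ge3v_{i-1}-G$, define
\[
k_i:=\min\{k\ge1\mid h^*(k)\ge3v_{i-1}-G\},\qquad v_i:=h^*(k_i),
\]
and let $T_i$ be a set of size $k_i$ with $h(T_i)=v_i$. Then $v_1\ge2G$, $v_1>0$,
and $v_{i+1}\ge\frac52v_i$. If $H<2G$, we instead use a single phase with $T_1:=E$,
$k_1:=n$, and $v_1:=H$. Let $r^i$ be supporting prices of $T_i$ for $h$, and let $p$
be supporting prices of $E$ for $g$.

Algorithm $\alg{phase}$ first adds the elements of $T_1$ in non-increasing order of
$r^1_e-p_e$. In phase $i\ge2$, it adds the elements of $T_i$ in non-increasing order
of $r^i_e$, skipping those added earlier. All remaining elements are appended at
the end.

\begin{theorem}
For monotone fractionally subadditive objectives, the solution of $\alg{phase}$ is
$3$-competitive.
\end{theorem}

\begin{proof}
For $k\le k_1$, we have $f(S_k)\ge r^1(S_k)+p(E\setminus S_k)$. The right-hand side
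is concave in $k$, equals $G$ for $k=0$, and is at least $v_1\ge G$ for $k=k_1$.
Thus, $f(S_k)\ge G$. If $H<2G$, this proves the claim for all $k$. Otherwise, it
proves the claim for $k<k_1$, since then $h^*(k)\le2G$.

Now let $H\ge2G$ and $k\ge k_1$. Let $n_i:=k_1+\dots+k_i$, and take the largest $i$
with $n_i\le k$. Then $T_i\subseteq S_k$. If $i$ is the last phase or $k<k_{i+1}$,
we have $h^*(k)+G<3v_i\le3f(S_k)$.

Otherwise, $k_{i+1}\le k<n_{i+1}$, and $S_k$ contains $k-n_i$ elements of highest
price in $T_{i+1}$. With $d:=v_{i+1}/k_{i+1}$, this gives $h(S_k)\ge(k-n_i)d$. As
$h^*(k)/k$ is non-increasing, we also have $h^*(k)\le kd$ and
$n_id\le v_1+\dots+v_i$. Hence,
\[
3h(S_k)-h^*(k)\ge2kd-3n_id\ge2v_{i+1}-3(v_1+\dots+v_i)=:D_i.
\]
We have $D_0=2v_1\ge G$ and $D_j-D_{j-1}=2v_{j+1}-5v_j\ge0$ for $1\le j\le i$. Thus,
$D_i\ge G$, and $3f(S_k)\ge h^*(k)+G\ge f^*(k)$.
\end{proof}

\end{document}
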